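\documentclass[leqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf{p}}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{pro}[theo]{\bf Proposition}
\newtheorem{cor}[theo]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Coercive Hamilton-Jacobi equations in domains and on junctions:\\
comparison without time regularity at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The comparison principle of Forcadel, Imbert and Monneau for coercive non-convex Hamilton-Jacobi equations requires a Lipschitz-type condition in time on both the Hamiltonian and the boundary function. We show that in space dimension one the condition on the boundary function can be removed. This function may be merely continuous, or even measurable, in time. The condition on the Hamiltonian is weakened to an Osgood condition, and comparison fails for every concave modulus that is not Osgood. The result holds on junctions with any number of branches. In higher dimension we extend the known half-space theorem to junctions and Osgood moduli. We also prove comparison for data that are only continuous in time, when the Hamiltonians have power growth and are monotone for very negative normal slopes. The main tool is a doubling of the normal variable, penalized by stationary solutions of the equation. No blow-up is needed.
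\end{abstract}

\section{Introduction: comparison principles}

Let $T>0$, $N\ge1$ and $n\ge0$. The junction $J$ consists of $N$ copies $J_1,\dots,J_N$ of $[0,+\infty)$ glued at the origin. We write $J_i^*:=J_i\setminus\{0\}$, we denote the geodesic distance of $J$ by $d$, and we set $|x|:=d(x,0)$. The unknown is $u(\xi,x)$, where $\xi=(t,z)\in[0,T)\times\R^n$ is the tangential variable and $x\in J$. We study
\begin{equation}\label{eq:hj}
\begin{cases}
u_t+H_i(\xi,x,D_zu,\partial_iu)=0&\text{in }(0,T)\times\R^n\times J_i^*,\quad 1\le i\le N,\\
u_t+F(\xi,D_zu,\partial_1u,\dots,\partial_Nu)=0&\text{on }(0,T)\times\R^n\times\{0\},
\end{cases}
\end{equation}
where $\partial_i$ is the derivative along $J_i$. For $N=1$ this is a boundary value problem in a half-space. The tangential gradient is denoted by $q\in\R^n$, a normal slope by $p\in\R$, and a vector of normal slopes by $\bp\in\R^N$, with $|\bp|:=\max_i|p_i|$. When $n=0$, the variables $z$ and $q$ are dropped.

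The condition at $x=0$ has the usual weak viscosity meaning. Test functions are continuous, and $C^1$ on each closed branch. Let $\underline F(\xi,q,\bp)$ and $\overline F(\xi,q,\bp)$ be the smallest and the largest of the numbers
\[
F(\xi,q,\bp),\quad H_1(\xi,0,q,p_1),\quad\dots,\quad H_N(\xi,0,q,p_N).
\]
At $x=0$, subsolutions satisfy $u_t+\underline F\le0$ and supersolutions satisfy $v_t+\overline F\ge0$. Subsolutions are upper semi-continuous, supersolutions are lower semi-continuous, and both are real valued on $[0,T)\times\R^n\times J$.

To compare such functions one doubles the time variable. One must then control the oscillation of $F$ between two nearby times, at slopes which blow up as these times merge. For $n=0$ and $N=1$, Forcadel, Imbert and Monneau \cite{FIM1} do so by assuming
\begin{equation}\label{eq:FIM}
|F(s,p)-F(t,p)|\le C|t-s|\big(1+\overline F(t,p)^+\big),
\end{equation}
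where $r^+:=\max(r,0)$, along with a similar condition on $H$. Consider for instance
\[
u_t+c_1(t,x)\big(|u_x|+2\sin u_x\big)=0\quad\text{for }x>0,\qquad u_t-c_2(t)u_x=0\quad\text{for }x=0,
\]
with bounded continuous $c_1,c_2\ge1$. Their conditions force $c_1$ and $c_2$ to be Lipschitz continuous in time. We shall see that $c_1$ may be log-Lipschitz in time and that nothing more is needed from $c_2$.

Our standing assumptions are the following, with $t$ ranging over $[0,T]$:
\begin{equation}\label{assum:basic}
\begin{cases}
H_i\text{ and }F\text{ are continuous};\\
\text{for bounded gradients, they are bounded and uniformly continuous}\\
\qquad\text{in the gradient, uniformly in }(\xi,x);\\
H_i(\xi,x,q,p)\to+\infty\text{ as }|p|\to\infty,\text{ uniformly in }(\xi,x)\text{ and in bounded }q;\\
F(\xi,q,\bp)\to+\infty\text{ as any one }p_i\to-\infty,\text{ the other variables being fixed.}
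\end{cases}
\end{equation}
The last property is called semi-coercivity. The subsolution $u$ and the supersolution $v$ are required to satisfy, for some uniformly continuous $u_0:\R^n\times J\to\R$ and some constant $C_T$,
\begin{equation}\label{assum:data}
u(0,\cdot)\le u_0\le v(0,\cdot),\qquad u\le u_0+C_T,\qquad v\ge u_0-C_T.
\end{equation}

Throughout, $\omega:[0,+\infty)\to[0,+\infty)$ is nondecreasing with $\omega(0^+)=0$. A \emph{concave modulus} is a continuous, concave, nondecreasing function $\mu$ on $[0,+\infty)$ with $\mu(0)=0<\mu(r)$ for $r>0$. It is an \emph{Osgood modulus} if moreover
\[
\int_0^1\frac{dr}{\mu(r)}=+\infty .
\]
This is the case if $\mu(r)=r$, or if $\mu(r)=r\log(1/r)$ for small $r$.

\begin{theo}[Comparison for arbitrary continuous junction functions]\label{th:main}
Let $n=0$ and assume \eqref{assum:basic}. Assume that for some Osgood modulus $\mu$ and all $i,s,t,x,p$,
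\begin{equation}\label{assum:time}
H_i(s,x,p)-H_i(t,x,p)\le\omega\Big(\mu(|t-s|)\big(1+H_i(t,x,p)^+\big)\Big).
\end{equation}
If a subsolution $u$ and a supersolution $v$ of \eqref{eq:hj} satisfy \eqref{assum:data}, then $u\le v$ in $[0,T)\times J$.
\end{theo}

\begin{rem}
The main theorem of \cite{FIM1} is the case $N=1$, $\mu(r)=r$, $\omega(r)=Cr$, under the additional assumption \eqref{eq:FIM} and further Lipschitz and boundedness assumptions. As in \cite{FIM1}, we need no convexity, no monotonicity of $F$, and nothing beyond continuity in $x$.
\end{rem}

Even the continuity of $F$ in time can be given up. Let $F(t,\bp)$ be measurable in $t$ and continuous in $\bp$. In the spirit of Ishii \cite{I85}, we say that $u$ is a subsolution if $u-\int_0^tk$ is a subsolution for the junction function $\tilde F$ whenever $0\le k\in L^1(0,T)$, $\tilde F$ is continuous, and $\tilde F(t,\cdot)\le F(t,\cdot)+k(t)$ for a.e.\ $t$. Supersolutions are defined in the same way, with $v+\int_0^tk$ and $\tilde F\ge F-k$.

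\begin{cor}[Measurable junction functions]\label{cor:meas}
Theorem~\ref{th:main} remains true for such an $F$, provided that $F_-(\bp)\le F(t,\bp)\le F_+(\bp)$ for some $F_\pm\in C(\R^N)$ with $F_-$ semi-coercive.
\end{cor}

In higher dimension we consider two sets of assumptions. The first one asks for regularity in the tangential variables:
\begin{equation}\label{assum:A}\tag{A}
\begin{cases}
H_i(\zeta,x,q,p)-H_i(\xi,x,q,p)\le\omega\big(\mu(|\xi-\zeta|)(1+|q|+H_i(\xi,x,q,p)^+)\big),\\
F(\zeta,q,\bp)-F(\xi,q,\bp)\le\omega\big(\mu(|\xi-\zeta|)(1+|q|+\overline F(\xi,q,\bp)^+)\big).
\end{cases}
\end{equation}
The second one asks for regularity in space, and for none in time. For some $m>0$ and $C_0\ge1$,
\begin{equation}\label{assum:B}\tag{B}
\begin{cases}
|H_i(t,z,x,q,p)-H_i(t,z',y,q,p)|\le\omega\big(\mu(|z-z'|+|x-y|)(1+|q|+|p|)\big),\\
|F(t,z,q,\bp)-F(t,z',q,\bp)|\le\omega\big(\mu(|z-z'|)(1+|q|+|\bp|)\big),\\
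C_0^{-1}|p|^m-C_0(1+|q|^m)\le H_i(\xi,x,q,p)\le C_0(1+|q|^m+|p|^m),\\
F(\xi,q,\bp)\le C_0(1+|q|^m+|\bp|^m),\\
p\mapsto H_i(\xi,0,q,p)\text{ is nonincreasing on }(-\infty,-C_0(1+|q|)].
\end{cases}
\end{equation}

\begin{theo}[Comparison in any dimension]\label{th:multi}
Let $n\ge0$. Assume \eqref{assum:basic}, and either \eqref{assum:A} or \eqref{assum:B} with an Osgood modulus $\mu$. If a subsolution $u$ and a supersolution $v$ of \eqref{eq:hj} satisfy \eqref{assum:data}, then $u\le v$ in $[0,T)\times\R^n\times J$.
\end{theo}

\begin{rem}
If $H_i$ is quasi-convex in $p$, the last line of \eqref{assum:B} follows from the third one after increasing $C_0$. In general it does not restrict the shape of $H_i$ for $p>-C_0(1+|q|)$.
\end{rem}

The Osgood condition is sharp in both theorems. Moreover, the freedom left to $F$ in Theorem~\ref{th:main} is specific to dimension one.

\begin{pro}[Optimality]\label{pro:sharp}
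Let $N=1$ and let $\mu$ be a concave modulus which is not Osgood. There is a bounded continuous function $c\ge1$ on $\R^2$ with the following properties.
\begin{itemize}
\item[(i)] For $n=0$, the functions $H=c(t,x)|p|$ and $F=-p$ satisfy \eqref{assum:basic} and \eqref{assum:time}.
\item[(ii)] For $n=1$, the functions $H=|p|$ and $F=c(t,z)|q|+(-p)^+$ satisfy \eqref{assum:basic}, \eqref{assum:A} and \eqref{assum:B}.
\end{itemize}
In both cases comparison fails, with bounded $u,v$ and a bounded Lipschitz continuous $u_0$.
\end{pro}

\paragraph{Comparison with known results.}
For non-convex Hamiltonians, Guerand \cite{G} treated the half-line with data independent of $(t,x)$; see Forcadel and Monneau \cite{FM} for junctions. Lions and Souganidis \cite{LS} handled Kirchhoff conditions with Hamiltonians that are Lipschitz in time, by a blow-up leading to a stationary one-dimensional problem. Barles and Chasseigne \cite{BC} developed this approach for semi-continuous solutions and more general junction conditions.

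The closest results are those of the twin blow-up method, in \cite{FIM1} and in its sequel \cite{FIM2}. The half-space theorem \cite[Theorem~1.1]{FIM2} is contained in the case $N=1$, $\mu(r)=r$ of Theorem~\ref{th:multi} under \eqref{assum:A}. That part of Theorem~\ref{th:multi} is therefore an extension of their result. Theorem~\ref{th:main}, and Theorem~\ref{th:multi} under \eqref{assum:B}, are of a different kind, since they dispense with any time condition on $F$. We do not discuss the curved domains of \cite{FIM2}. For $n\ge1$, we leave open whether the time condition on $F$ can be removed from \eqref{assum:A}.

Measurable time dependence was recently studied by Briani \cite{Br}, for two branches and flux-limited conditions with a limiter in $L^\infty(0,T)$. Her comparison theorem concerns convex Hamiltonians and semi-solutions that are locally Lipschitz in space. She also discusses extensions to networks, to quasi-convex Hamiltonians, and to non-convex ones that depend on the gradient only. Corollary~\ref{cor:meas} allows general junction functions, non-convex Hamiltonians depending on $(t,x)$, and semi-continuous semi-solutions. Unlike \cite{Br}, it requires the $H_i$ to be continuous in time. Its deduction from Proposition~\ref{pro:quant} uses the approximation argument of \cite{I85,Br}.

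Several other ingredients are borrowed. The slope arguments of Section~\ref{s:boundary} come from \cite{IM,LS,FIM1}, and a stationary one-dimensional form of Proposition~\ref{pro:junction} is stated in \cite[Section~2]{FIM2}. We reach dimension one by a quadratic decoupling, as in the proof of the theorem of sums \cite{CIL}, in place of the blow-ups. Building a penalization from stationary solutions is reminiscent of the vertex test function of Imbert and Monneau \cite{IM}. The use of Osgood's condition is classical in the whole space, and Proposition~\ref{pro:sharp} follows the idea of Crandall and Lions \cite{CL} of exploiting non-uniqueness for an ODE. The new point is that extremal stationary solutions give a penalization which bounds the slopes at the junction \emph{before} time is doubled.

\paragraph{Organization of the note.}
Section~\ref{s:boundary} derives the viscosity inequalities available at a maximum point of a doubled function. Section~\ref{s:barriers} constructs barriers and the stationary solutions used as penalizations. Theorem~\ref{th:main} and Corollary~\ref{cor:meas} are proved in Section~\ref{s:proof}, Theorem~\ref{th:multi} in Section~\ref{s:multi}, and Proposition~\ref{pro:sharp} in Section~\ref{s:sharp}.

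\section{Boundary lemmas}\label{s:boundary}

In this section we only assume \eqref{assum:basic}. We write $D^\pm$ for super/subdifferentials. We write $\bar D^\pm$ for the sets of limits of their elements along sequences of points converging to the given one. Interior viscosity inequalities extend to $\bar D^\pm$ by continuity. We start with a standard fact, used away from the junction.

\begin{lem}[Lipschitz doubling]\label{lem:interior}
Let $U$ be upper semi-continuous, $V$ lower semi-continuous and $\phi$ of class $C^1$. Suppose that
\[
U(\xi,x)-V(\zeta,y)-\phi(\xi,\zeta,x)-K|x-y|,\qquad x,y\in\R,
\]
has an interior local maximum at $(\bar\xi,\bar x,\bar\zeta,\bar x)$. Then there is $p\in[-K,K]$ such that
\[
(D_\xi\phi,\ p+\partial_x\phi)\in\bar D^+U(\bar\xi,\bar x),\qquad(-D_\zeta\phi,\ p)\in\bar D^-V(\bar\zeta,\bar x).
\]
The variables $\xi$ and $\zeta$ may be absent.
\end{lem}

\begin{proof}
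Subtract the squared distance to the maximum point, and replace $|x-y|$ by $(\sigma^2+|x-y|^2)^{1/2}$. As $\sigma\to0$, the maximizers over a small closed ball converge to the original point. The derivative of the smoothed penalization lies in $[-K,K]$, so it converges along a subsequence.
\end{proof}

\begin{rem}\label{rem:lip}
If $w$ is $K$-Lipschitz, then $w(x)\le w(y)+K|x-y|$. Hence the lemma applies with $V=w$ at a local maximum of $U(\xi,x)-w(x)-\phi$. It applies with $U=w$ at a local maximum of $w(y)-V(\zeta,y)-\phi(\zeta)$.
\end{rem}

The next lemma is a variant of \cite[Section~2]{FIM1} which keeps track of the values of the function.

\begin{lem}[Slopes at an endpoint]\label{lem:slopes}
Let $f:[0,r]\to\R$ be upper semi-continuous with $f(0)=0$. Let $p\in\R$ satisfy
\[
\liminf_{x\to0^+}\frac{f(x)}x\le p\le\limsup_{x\to0^+}\frac{f(x)}x .
\]
Then there are $x_k>0$ and $p_k\in D^+f(x_k)$ with $(x_k,f(x_k),p_k)\to(0,0,p)$.
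\end{lem}

\begin{proof}
Set $\tilde f(x):=f(x)-px$. If both inequalities are strict, there are arbitrarily small $0<x'<y$ with $\tilde f(x')>0>\tilde f(y)$. The maximum of $\tilde f$ over $[0,y]$ is positive and is reached inside the interval. It tends to $0$ with $y$, by upper semi-continuity. This proves the lemma for such $p$. The set of $p$ for which the conclusion holds is closed, so it only remains to treat the case where the lower and upper limits coincide.

In that case $\tilde f(x)=o(x)$. Given $\sigma>0$, we have $|\tilde f|\le\sigma h/3$ on $[0,2h]$ for all small $h$. Thus $\tilde f(x)-\sigma(x-h)^2/h$ is larger at $h$ than at $0$ and $2h$. At an interior maximum point, $D^+f$ contains a number within $2\sigma$ of $p$. Let $\sigma$ and $h$ tend to $0$.
\end{proof}

We now remove the tangential variables. Let $u$ be a subsolution, $\bar\xi\in(0,T)\times\R^n$ and $(a,q)\in\R\times\R^n$. Suppose that for some $C$ and some small $r>0$,
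\begin{equation}\label{eq:U}
U(\xi,x):=u(\xi,x)-u(\bar\xi,0)-(a,q)\cdot(\xi-\bar\xi)-C|\xi-\bar\xi|^2\le C|x|\quad\text{for }|\xi-\bar\xi|,|x|\le r.
\end{equation}
Define
\[
f(x):=\max_{|\xi-\bar\xi|\le r}\big\{U(\xi,x)-|\xi-\bar\xi|^2\big\},\qquad\overline p_i:=\limsup_{J_i^*\ni x\to0}\frac{f(x)}{|x|}\le C.
\]
The function $f$ is real valued and upper semi-continuous, and $f(0)=0$.

\begin{lem}[Critical slopes]\label{lem:critical}
Under \eqref{eq:U}, the following holds.
\begin{itemize}
\item[(i)] $a+H_i(\bar\xi,0,q,p)\le0$ for every real $p$ with $\liminf_{J_i^*\ni x\to0}f(x)/|x|\le p\le\overline p_i$.
\item[(ii)] $a+\underline F(\bar\xi,q,\bp)\le0$ for every $\bp\in\R^N$ such that $p_i\ge\overline p_i$ for all $i$.
\item[(iii)] All the $\overline p_i$ are finite.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take $x_k\in J_i^*$ and $p_k$ from Lemma~\ref{lem:slopes}, and let $\xi_k$ be a maximizer in the definition of $f(x_k)$. Then $|\xi_k-\bar\xi|^2\le C|x_k|-f(x_k)\to0$. For large $k$ the point $\xi_k$ lies inside the ball, and therefore
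\[
\big((a,q)+2(C+1)(\xi_k-\bar\xi),\ p_k\big)\in D^+u(\xi_k,x_k).
\]
We pass to the limit in the interior viscosity inequality.

(ii) If $p_i>\overline p_i$ for all $i$, then $f(x)\le p_i|x|$ near $0$ on each $J_i$. This gives a test function touching $u$ from above at $(\bar\xi,0)$, with derivatives $(a,q,\bp)$. The general case follows by continuity.

(iii) Suppose that $\overline p_i=-\infty$. For $j\ne i$, fix $p_j\ge\overline p_j$ so large that $a+H_j(\bar\xi,0,q,p_j)>0$. As $p_i\to-\infty$, both $H_i$ and $F$ tend to $+\infty$. This contradicts (ii).
\end{proof}

Parts (i) and (ii) only use the continuity of $H_i$ and $F$. Their mirror images therefore hold for supersolutions.

\begin{cor}[One point at the junction]\label{cor:one}
Let $u$ be a subsolution, let $\phi$ be $C^2$, and let $W$ be Lipschitz continuous on $J$. Suppose that $u(\xi,x)-\phi(\xi)-W(x)$ has a local maximum at $(\bar\xi,0)$, with $\bar\xi\in(0,T)\times\R^n$. Set $(a,q):=D\phi(\bar\xi)$. Then for each $i$ there is $p\in\R$ such that
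\[
p\le\liminf_{J_i^*\ni x\to0}\frac{W(x)-W(0)}{|x|}\qquad\text{and}\qquad a+H_i(\bar\xi,0,q,p)\le0.
\]
\end{cor}

\begin{proof}
For large $C$, \eqref{eq:U} holds and $f\le W-W(0)$. Let $p$ be the minimum of $\overline p_i$ and of the lower limit in the statement. It is finite by Lemma~\ref{lem:critical}(iii), and Lemma~\ref{lem:critical}(i) applies to it.
\end{proof}

\begin{pro}[Both points at the junction]\label{pro:junction}
Let $u$ be a subsolution of \eqref{eq:hj}. Let $v$ be a supersolution of \eqref{eq:hj} with $F$ replaced by a continuous function $G$. Let $\phi$ be $C^2$, and suppose that
\[
u(\xi,x)-v(\zeta,y)-\phi(\xi,\zeta)-Kd(x,y)
\]
has a local maximum at $(\bar\xi,0,\bar\zeta,0)$, with $\bar\xi,\bar\zeta\in(0,T)\times\R^n$. Set $(a,q):=D_\xi\phi$ and $(b,q'):=-D_\zeta\phi$ at that point. Then either
\begin{equation}\label{eq:altH}
a+H_i(\bar\xi,0,q,p)\le0\le b+H_i(\bar\zeta,0,q',p)\quad\text{for some $i$ and some $p\in\R$,}
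\end{equation}
or
\begin{equation}\label{eq:altF}
a+\overline F(\bar\xi,q,\bp)\le0\le b+G(\bar\zeta,q',\bp)\quad\text{for some }\bp\in\R^N.
\end{equation}
\end{pro}

\begin{proof}
Define $U$ as in \eqref{eq:U}, and set
\[
V(\zeta,y):=v(\zeta,y)-v(\bar\zeta,0)-(b,q')\cdot(\zeta-\bar\zeta)+C|\zeta-\bar\zeta|^2 .
\]
For large $C\ge K$, Taylor's formula gives $U(\xi,x)-V(\zeta,y)\le Kd(x,y)$ near the maximum point. In particular $U\le C|x|$ and $V\ge-C|y|$. Define $f$ and $\overline p_i$ as above, and
\[
g(y):=\min_{|\zeta-\bar\zeta|\le r}\big\{V(\zeta,y)+|\zeta-\bar\zeta|^2\big\},\qquad\underline p_i:=\liminf_{J_i^*\ni y\to0}\frac{g(y)}{|y|}\in[-C,+\infty].
\]
Taking $x=y$ shows that $f\le g$.

Write $h_i(p):=a+H_i(\bar\xi,0,q,p)$ and $k_i(p):=b+H_i(\bar\zeta,0,q',p)$. By Lemma~\ref{lem:critical}, $\overline p_i$ is finite and $h_i(\overline p_i)\le0$. By its mirror image, $k_i(\underline p_i)\ge0$ if $\underline p_i$ is finite. Assume that \eqref{eq:altH} fails, that is,
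\begin{equation}\label{eq:sep}
h_i(p)\le0\quad\Longrightarrow\quad k_i(p)<0 .
\end{equation}
If $\underline p_i\le\overline p_i$, then $\underline p_i$ is finite, and Lemma~\ref{lem:critical}(i) applies to it because $f\le g$. This gives $h_i(\underline p_i)\le0\le k_i(\underline p_i)$, against \eqref{eq:sep}. Hence $\overline p_i<\underline p_i$ for all $i$.

By coercivity, there is a largest real number $p_i\in[\overline p_i,\underline p_i]$ with $h_i(p_i)\le0$. By \eqref{eq:sep} we have $k_i(p_i)<0$, and so $p_i<\underline p_i$. For small $\sigma>0$ and all $i$, the number $p_i^\sigma:=p_i+\sigma$ then satisfies
\[
\overline p_i<p_i^\sigma<\underline p_i,\qquad k_i(p_i^\sigma)<0<h_i(p_i^\sigma).
\]
Lemma~\ref{lem:critical}(ii) and its mirror image now force
\[
a+F(\bar\xi,q,\bp^\sigma)\le0\le b+G(\bar\zeta,q',\bp^\sigma).
\]
Letting $\sigma\to0$ and recalling that $h_i(p_i)\le0$, we obtain \eqref{eq:altF}.
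\end{proof}

\section{Barriers and stationary solutions}\label{s:barriers}

Since $u_0$ is uniformly continuous on a geodesic space, for each $\delta>0$ there is $R\ge1$ such that
\begin{equation}\label{eq:R}
|u_0(z,x)-u_0(z',y)|\le\delta+(R-1)\big(|z-z'|+d(x,y)\big).
\end{equation}

\begin{lem}[Barriers]\label{lem:barriers}
Assume \eqref{assum:basic}, and let the subsolution $u$ and the supersolution $v$ satisfy \eqref{assum:data}. For each $\delta>0$ there is $C_\delta>0$ such that $u\le u_0+\delta+C_\delta t$ and $v\ge u_0-\delta-C_\delta t$.
\end{lem}

\begin{proof}
Let $C_\delta$ bound $|H_i|$ and $|F|$ for $|q|,|p|,|\bp|\le R$. Fix $(z_0,x_0)$ and $\sigma>0$, and consider the test function
\[
\varphi:=u_0(z_0,x_0)+\delta+R\sqrt{\sigma^2+|z-z_0|^2}+R\sqrt{\sigma^2+d(x,x_0)^2}+C_\delta t+\frac\sigma{T-t}.
\]
By \eqref{assum:data} and \eqref{eq:R}, $u-\varphi$ attains its maximum and is nonpositive at $t=0$. As $\varphi_t>C_\delta$, the viscosity inequalities exclude a maximum at a positive time. Thus $u\le\varphi$. We evaluate at $(t,z_0,x_0)$ and let $\sigma\to0$. The proof for $v$ is symmetric.
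\end{proof}

\begin{lem}[Extremal stationary solutions]\label{lem:stationary}
Let $h\in C([0,+\infty)\times\R)$, $\lambda\in\R$ and $K>0$. Assume that $h(x,0)\le\lambda$, and that $h(x,p)>\lambda$ for $|p|\ge K$. Then $h(x,w_x)=\lambda$ has two $K$-Lipschitz viscosity solutions $w^\pm$ in $(0,+\infty)$, with $w^\pm(0)=0$, such that:
\begin{itemize}
\item[(i)] $h(0,p)\ge\lambda$ for all $p\le\liminf_{x\to0^+}w^-(x)/x$;
\item[(ii)] if $f$ is a Lipschitz subsolution of $h(x,f_x)\le\lambda'$ in $(0,+\infty)$ with $\lambda'<\lambda$, then $w^-_x\le f_x\le w^+_x$ a.e.
\end{itemize}
\end{lem}

\begin{proof}
We use Perron's method \cite{I87} with a state constraint at one end \cite{S}. For $L>0$, consider the Lipschitz functions on $[0,L]$ which vanish at $L$ and are subsolutions of $h(x,w_x)\le\lambda$ in $(0,L)$. This class contains $0$, and all its members are $K$-Lipschitz. Its supremum $w_L$ therefore belongs to it.

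The function $w_L$ is a supersolution at every $x_0\in[0,L)$, for test functions touching from below relative to $[0,L]$. Indeed, suppose that such a test function $\varphi$ had $h(x_0,\varphi'(x_0))<\lambda$. Replacing $w_L$ near $x_0$ by $\max(w_L,\varphi+\sigma-|x-x_0|^2)$, with $\sigma>0$ small, would give a larger member of the class. At $x_0=0$, this property gives (i) for $w_L-w_L(0)$.

Let $f$ be as in (ii) and let $0<y\le L$. We claim that the maximum of $f-w_L$ over $[0,y]$ is reached only at $y$. At a maximum point $x_0\in(0,y)$, Remark~\ref{rem:lip} would give $p$ with
\[
\lambda\le h(x_0,p)\le\lambda',
\]
which is impossible. At the maximum point $x_0=0$, the same inequalities would hold for $p:=\liminf_{x\to0^+}(f(x)-f(0))/x$, by (i) and Lemma~\ref{lem:slopes}. The claim follows, so $f-w_L$ is nondecreasing.

Let $w^-$ be a locally uniform limit of $w_L-w_L(0)$ along a sequence $L\to\infty$. The subsolution property in $(0,+\infty)$, the supersolution property in $[0,+\infty)$ and the monotonicity of $f-w_L$ all pass to the limit. This proves the statements about $w^-$.

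Finally, perform the construction on $[0,L]$ for $h(L-x,-p)$, and compose the result with $x\mapsto L-x$. We get a $K$-Lipschitz solution $\tilde w_L$ of $h(x,w_x)=\lambda$ in $(0,L)$ such that $\tilde w_L(0)=0$ and $\tilde w_L-f$ is nondecreasing for every $f$ as in (ii). We take for $w^+$ a limit of $\tilde w_L$.
\end{proof}

We next freeze the Hamiltonians at successive times, while raising the level $\lambda$. The Osgood condition ensures that time $T$ is reached in finitely many steps.

\begin{lem}[Monotone families]\label{lem:family}
Let the $H_i$ be as in Theorem~\ref{th:main}. Let $\delta,R>0$ and $\ell\ge0$. There exist $K,\tau>0$, a partition $0=t_0<\dots<t_M=T$, levels $\lambda_k\ge\ell$, and Lipschitz functions $w^\pm_{i,k}$ on $[0,+\infty)$ vanishing at $0$, for $0\le k<M$, with the following properties.
\begin{itemize}
\item[(i)] $R\le\pm\partial_xw^\pm_{i,0}\le\pm\partial_xw^\pm_{i,1}\le\dots\le\pm\partial_xw^\pm_{i,M-1}\le K$ a.e.
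\item[(ii)] For each fixed $t\in[t_k,t_{k+1}+\tau]\cap[0,T]$, the functions $w^\pm_{i,k}$ are subsolutions of $H_i(t,x,w_x)\le\lambda_k+\delta$ and supersolutions of $H_i(t,x,w_x)\ge\lambda_k-\delta$ in $(0,+\infty)$.
\item[(iii)] For the same $t$, we have $H_i(t,0,p)\ge\lambda_k-\delta$ for all $p\le\liminf_{x\to0^+}w^-_{i,k}(x)/x$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\kappa>0$ with $\omega(\kappa)\le\delta$. Choose $\lambda_0\ge\ell$ larger than the supremum of all the $H_i$ over $|p|\le R$. Set
\[
\lambda_k:=\lambda_0+2k\delta,\qquad r_k:=\max\{r\in[0,1]:\ \mu(r)(1+\lambda_k)\le\kappa\}>0 .
\]
Then
\[
\sum_{k\ge0}r_k=\int_0^1\#\{k\ge0:\ r_k\ge r\}\,dr\ge\frac1{2\delta}\int_0^1\Big(\frac\kappa{\mu(r)}-1-\lambda_0\Big)dr=+\infty .
\]
Hence the sequence $t_0:=0$, $t_{k+1}:=\min(T,t_k+r_k/2)$ reaches $T$ after a finite number $M$ of steps. Set $\tau:=\min_{k<M}r_k/2$. For $|t-t_k|\le r_k$, assumption \eqref{assum:time} gives
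\begin{equation}\label{eq:levels}
\begin{aligned}
H_i(t_k,x,p)\le\lambda_k&\quad\Longrightarrow\quad H_i(t,x,p)\le\lambda_k+\delta,\\
H_i(t,x,p)<\lambda_k-\delta&\quad\Longrightarrow\quad H_i(t_k,x,p)<\lambda_k .
\end{aligned}
\end{equation}

Choose $K$ such that $H_i>\lambda_{M-1}$ for $|p|\ge K$. Let $w^\pm_{i,k}$ be given by Lemma~\ref{lem:stationary} for $h=H_i(t_k,\cdot,\cdot)$ and $\lambda=\lambda_k$. Then (ii) and (iii) follow from \eqref{eq:levels}.

By (ii), the functions $w^\pm_{i,k}$ are subsolutions for $H_i(t_{k+1},\cdot,\cdot)$ at the level $\lambda_k+\delta<\lambda_{k+1}$. The functions $\pm Rx$ are subsolutions for $H_i(0,\cdot,\cdot)$ at a level below $\lambda_0$. Thus (i) follows from Lemma~\ref{lem:stationary}(ii).
\end{proof}

Given Lipschitz functions $w_i^\pm$ on $[0,+\infty)$ vanishing at $0$, we define a penalization on $J\times J$ by
\begin{equation}\label{eq:D}
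D(x,y):=\begin{cases}
w_i^-(x)-w_i^-(y)&\text{if }x,y\in J_i,\ x\le y,\\
w_i^+(x)-w_i^+(y)&\text{if }x,y\in J_i,\ x\ge y,\\
w_i^+(x)-w_j^-(y)&\text{if }x\in J_i,\ y\in J_j,\ i\ne j.
\end{cases}
\end{equation}
In other words, along the geodesic from $y$ to $x$, we integrate $-\partial_xw^-$ while moving towards the junction and $\partial_xw^+$ while moving away from it. In particular $D$ is well defined and Lipschitz continuous, and it vanishes on the diagonal.

We also fix a $C^2$ function $\chi$ on $[0,+\infty)$ with $\chi=0$ on $[0,1]$, $0\le\chi'\le1$ and $\chi(+\infty)=+\infty$.

\section{Proof of the comparison principle in dimension one}\label{s:proof}

We prove a more precise statement. It shows that only a bounded range of slopes matters, and that this range does not depend on the time regularity of the junction function.

\begin{pro}[Quantitative comparison]\label{pro:quant}
Let $n=0$ and let the $H_i$ be as in Theorem~\ref{th:main}. Let $u_0$ be uniformly continuous, $F_+\in C(\R^N)$ and $\delta>0$. There is a constant $K$, depending only on these data and on $T$, with the following property.

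Let $F,G$ be continuous on $[0,T]\times\R^N$, with $F$ semi-coercive and
\[
G(t,\bp)\le F_+(\bp)\ \text{ for all }\bp,\qquad G(t,\bp)\le F(t,\bp)\ \text{ for }|\bp|\le K.
\]
Let $u$ be a subsolution for $F$ and $v$ a supersolution for $G$, satisfying \eqref{assum:data}. Then
\begin{equation}\label{eq:quant}
u(t,x)-v(t,y)\le(1+2T)\delta+Kd(x,y)\qquad\text{for }t\in[0,T),\ x,y\in J.
\end{equation}
\end{pro}

Here is the plan. We build penalizations $D_k$ from Lemma~\ref{lem:family}, choosing $w^-$ first and then $w^+$ at a higher level (\textbf{Step 1}). On each time slab, we double the time variable while $D_k$ stays fixed (\textbf{Step 2}). If the supersolution is tested at the junction, its time slope has a lower bound independent of this doubling (\textbf{Step 3}). The equations satisfied by $w^\pm$ exclude maximum points with $x\ne y$ (\textbf{Step 4}). At maximum points with $x=y$, all the relevant slopes are bounded, and continuity in time is enough to conclude (\textbf{Step 5}).

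\begin{proof}[Proof of Proposition~\ref{pro:quant}]
\textbf{Step 1: the penalizations.}
Let $R$ be as in \eqref{eq:R}. Apply Lemma~\ref{lem:family} with $\ell=0$. We keep the functions $w^-_{i,k}$, their levels $\lambda_k$, and their Lipschitz bound, which we call $K_0$. Now choose $\ell\ge\max_k\lambda_k$ such that
\begin{equation}\label{eq:ell}
F_+(\bp)\le\ell\quad\text{and}\quad H_i(t,x,p)\le\ell\qquad\text{for }|\bp|,|p|\le K_0 .
\end{equation}
Apply Lemma~\ref{lem:family} again with this $\ell$. This time we keep the functions $w^+_{i,k}$, and we call their levels $\Lambda_k$. Let $K$ be larger than both Lipschitz bounds and such that
\begin{equation}\label{eq:K}
H_i(t,x,p)>\ell\qquad\text{for }|p|>K .
\end{equation}
We pass to a common refinement of the two partitions, repeating functions and levels where needed, and we keep the smaller $\tau$. Both families then correspond to one partition $(t_k)$, and $\lambda_k\le\ell\le\Lambda_k$.

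Let $D_k$ be given by \eqref{eq:D} with the functions $w^\pm_{i,k}$. By Lemma~\ref{lem:family}(i),
\[
R\,d\le D_0\le D_1\le\dots\le K\,d .
\]
By \eqref{assum:data} and \eqref{eq:R},
\begin{equation}\label{eq:bound}
u(t,x)-v(s,y)-D_k(x,y)\le2C_T+\delta-d(x,y).
\end{equation}
Thus $m_k(t):=\sup_{x,y\in J}\{u(t,x)-v(t,y)-D_k(x,y)\}$ is finite. We claim that
\begin{equation}\label{eq:slab}
m_k(t)\le m_k(t_k)+2\delta(t-t_k)\qquad\text{for }t_k\le t<T_k:=\min(T,t_{k+1}+\tau).
\end{equation}
We have $m_0(0)\le\delta$ and $m_{k+1}\le m_k$. So \eqref{eq:slab} gives, by induction, $m_k(t)\le\delta+2\delta t$ on $[t_k,T_k)$, which implies \eqref{eq:quant}.

It remains to prove \eqref{eq:slab}. We fix $k$ and drop it from the notation $D$, $w_i^\pm$, $\lambda$, $\Lambda$.

\medskip
\noindent\textbf{Step 2: doubling the time variable.}
Suppose that \eqref{eq:slab} fails. For $t,s\in[t_k,T_k)$ and $x,y\in J$, set
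\[
\Phi:=u(t,x)-v(s,y)-D(x,y)-\alpha\chi(|x|)-\phi(t,s),
\]
where
\[
\phi(t,s):=2\delta(t-t_k)+\frac\eta{T_k-t}+\frac\eta{T_k-s}+\frac{(t-s)^2}{2\nu}.
\]
We fix $\eta>0$, and then $\alpha>0$, so small that $\Phi>m_k(t_k)$ at some point with $t=s$. The value of $\Phi$ at that point does not depend on $\nu$. Set $\gamma:=\eta/T^2$. Decreasing $\alpha$, we also ensure that
\begin{equation}\label{eq:alpha}
|H_i(t,x,p+\theta)-H_i(t,x,p)|\le\gamma\qquad\text{for }|p|\le K,\ 0\le\theta\le\alpha .
\end{equation}

By \eqref{eq:bound}, $\Phi$ has a maximum point $(\bar t,\bar x,\bar s,\bar y)$. As $\nu\to0$, this point stays in a compact subset of $([t_k,T_k)\times J)^2$, and $\bar t-\bar s\to0$. If $\bar t$ and $\bar s$ tended to $t_k$ along a subsequence, semi-continuity would give $\limsup\max\Phi\le m_k(t_k)$ along it, which is false. We can therefore fix $\nu$ so small that $\bar t,\bar s>t_k$. By uniform continuity on compact sets, we can also require that
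\begin{equation}\label{eq:nu}
|H_i(\bar s,\bar x,p)-H_i(\bar t,\bar x,p)|\le\gamma,\qquad|F(\bar s,\bp)-F(\bar t,\bp)|\le\gamma\qquad\text{for }|p|,|\bp|\le K,
\end{equation}
for every branch $J_i$ containing $\bar x$.

Set $a:=\phi_t(\bar t,\bar s)$, $b:=-\phi_s(\bar t,\bar s)$ and $\theta:=\alpha\chi'(|\bar x|)\in[0,\alpha]$. Then
\begin{equation}\label{eq:ab}
a-b\ge2\delta+2\gamma .
\end{equation}

\noindent\textbf{Step 3: a bound at the junction.}
We claim that
\begin{equation}\label{eq:b}
\bar y=0\quad\Longrightarrow\quad b\ge-\ell .
\end{equation}
Indeed, for $y\in J_j$ near $0$, the difference $D(\bar x,y)-D(\bar x,0)$ equals $-w_j^+(y)$ if $\bar x\in J_j^*$, and $-w_j^-(y)$ otherwise. In both cases it is at most $K_0|y|$. Hence $v(s,y)+\phi(\bar t,s)+K_0|y|$ has a local minimum at $(\bar s,0)$. The supersolution inequality with slopes $(-K_0,\dots,-K_0)$, together with $G\le F_+$ and \eqref{eq:ell}, gives \eqref{eq:b}.

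\medskip
\noindent\textbf{Step 4: the case $\bar x\ne\bar y$.}
Suppose first that $\bar x$ and $\bar y$ belong to the same $J_i$, with $0\le\bar x<\bar y$. Then $w_i^-(y)-v(s,y)-\phi(\bar t,s)$ has a local maximum at $(\bar s,\bar y)$. Remark~\ref{rem:lip} and Lemma~\ref{lem:family}(ii) give a slope $p$ with $-b\le H_i(\bar s,\bar y,p)\le\lambda+\delta$. Thus
\begin{equation}\label{eq:blow}
b\ge-\lambda-\delta .
\end{equation}
Likewise, the restriction of $u(t,x)-w_i^-(x)-\alpha\chi(|x|)-\phi(t,\bar s)$ to the branch $J_i$ has a local maximum at $(\bar t,\bar x)$. If $\bar x>0$, we obtain $|p|\le K$ with
\[
a+H_i(\bar t,\bar x,p+\theta)\le0\qquad\text{and}\qquad H_i(\bar t,\bar x,p)\ge\lambda-\delta .
\]
By \eqref{eq:alpha},
\begin{equation}\label{eq:aup}
a\le-\lambda+\delta+\gamma .
\end{equation}
If $\bar x=0$, we apply Corollary~\ref{cor:one} with $W=D(\cdot,\bar y)$, recalling that $\chi$ vanishes near $0$. It gives $p\le\liminf_{x\to0^+}w_i^-(x)/x$ with $a+H_i(\bar t,0,p)\le0$. By Lemma~\ref{lem:family}(iii), \eqref{eq:aup} holds again. Now \eqref{eq:blow} and \eqref{eq:aup} contradict \eqref{eq:ab}.

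In all the other configurations, $\bar x$ lies in some $J_i^*$ and $D(\cdot,\bar y)-w_i^+$ is constant near $\bar x$. The argument for \eqref{eq:aup} gives
\[
a\le-\Lambda+\delta+\gamma .
\]
There are three possibilities for $\bar y$.
\begin{itemize}
\item If $\bar y\in J_i^*$, then $\bar y<\bar x$. The argument for \eqref{eq:blow}, applied to $w_i^+$, gives $b\ge-\Lambda-\delta$.
\item If $\bar y\in J_j^*$ with $j\ne i$, the same argument applied to $w_j^-$ gives $b\ge-\lambda-\delta$.
\item If $\bar y=0$, then $b\ge-\ell$ by \eqref{eq:b}.
\end{itemize}
Since $\lambda\le\ell\le\Lambda$, we always get $a-b\le2\delta+\gamma$. This contradicts \eqref{eq:ab}.

\medskip
\noindent\textbf{Step 5: the case $\bar x=\bar y$.}
We have $D\le Kd$, with equality on the diagonal. So the point remains a maximum point when $D$ is replaced by $Kd$ in $\Phi$.

If $\bar x\in J_i^*$, Lemma~\ref{lem:interior} gives $|p|\le K$ with
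\[
a+H_i(\bar t,\bar x,p+\theta)\le0\le b+H_i(\bar s,\bar x,p).
\]
By \eqref{eq:alpha} and \eqref{eq:nu}, $a-b\le2\gamma$. This contradicts \eqref{eq:ab}.

If $\bar x=\bar y=0$, we apply Proposition~\ref{pro:junction}. In both alternatives, each slope $p_i$ that occurs satisfies
\[
H_i(\bar t,0,p_i)\le-a<-b\le\ell ,
\]
by \eqref{eq:ab} and \eqref{eq:b}. Hence $|p_i|\le K$ by \eqref{eq:K}. In this range we have $G\le F$, and \eqref{eq:nu} applies. Each of \eqref{eq:altH} and \eqref{eq:altF} therefore gives $a-b\le\gamma$. This last contradiction proves \eqref{eq:slab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Proposition~\ref{pro:quant} with $G=F$ and $F_+:=\max_{t\in[0,T]}F(t,\cdot)$. Take $x=y$ in \eqref{eq:quant} and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:meas}]
Fix $\delta>0$, and let $K$ be given by Proposition~\ref{pro:quant}. Extend $F$ by $F_-$ for $t\notin[0,T]$, and mollify it in time. We obtain continuous functions $F^\eps$ with $F_-\le F^\eps\le F_+$. The map $t\mapsto F(t,\cdot)$ is bounded and measurable with values in the separable space $C([-K-1,K+1]^N)$. Therefore
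\[
k_\eps(t):=\max_{|\bp|\le K+1}|F^\eps-F|(t,\bp)\longrightarrow0\quad\text{in }L^1(0,T).
\]
Let $\vartheta:\R^N\to[0,1]$ be continuous, equal to $1$ for $|\bp|\le K$ and to $0$ for $|\bp|\ge K+1$. Set
\[
F_1:=\vartheta F^\eps+(1-\vartheta)F_-\le F+k_\eps,\qquad F_2:=\vartheta F^\eps+(1-\vartheta)F_+\ge F-k_\eps .
\]
By definition, $u-\int_0^tk_\eps$ is a subsolution for $F_1$, and $v+\int_0^tk_\eps$ is a supersolution for $F_2$. Moreover $F_1\ge F_-$ is semi-coercive, $F_2\le F_+$, and $F_1=F_2$ for $|\bp|\le K$. Proposition~\ref{pro:quant} yields $u-v\le(1+2T)\delta+2\|k_\eps\|_{L^1}$. We let $\eps\to0$ and then $\delta\to0$.
\end{proof}

\section{Proof of the comparison principle in higher dimension}\label{s:multi}

The two cases share a penalization adapted to $\mu$ (\textbf{Step 1}). Under \eqref{assum:A} it acts on $(t,z)$, and the normal variable is penalized much more strongly (\textbf{Step 2}). Under \eqref{assum:B} it acts on $(z,x)$, and time is penalized much more strongly, as in Section~\ref{s:proof} (\textbf{Step 3}).

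\begin{proof}[Proof of Theorem~\ref{th:multi}]
\textbf{Step 1: the doubled function.}
Suppose that $u-v=6\delta>0$ at some point, whose time is $\hat t$. Fix $\eta>0$ with $2\eta/(T-\hat t)\le\delta$, and set $\gamma:=\eta/T^2$. Let $R$ and $C_\delta$ be as in \eqref{eq:R} and Lemma~\ref{lem:barriers}.

Under \eqref{assum:B}, set $\beta_-:=3C_0$. The growth conditions give constants $\ell$ and $\beta_+\ge\beta_-$ such that, for all $S\ge1$ and $|q|\le2S$,
\begin{equation}\label{eq:beta}
H_i,\,F\le\ell S^m\ \text{ if }|p|,|\bp|\le\beta_-S,\qquad H_i>\ell S^m\ \text{ if }|p|\ge\beta_+S .
\end{equation}
Let $D$ be given by \eqref{eq:D} with $w_i^\pm(x):=\pm\beta_\pm x$. Then $d\le D\le\beta_+d$.

Fix $\kappa>0$ such that $\omega(8\kappa)\le\gamma$ under \eqref{assum:A}, and $\omega(2(2+\beta_+)\kappa)\le\gamma$ under \eqref{assum:B}. For $0<\eps\le1$ and $\rho\ge\eps$, set
\[
\psi(\rho):=\int_\eps^\rho\Big(R+\frac\kappa{\mu(r)}\Big)dr,\qquad S_\eps:=\psi'(\eps).
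\]
The function $\psi$ is concave, and $1\le\psi'\le S_\eps$. Choose $K\ge R$, depending on $\eps$, such that
\begin{equation}\label{eq:KA}
H_i>S_\eps\qquad\text{for }|q|\le2S_\eps,\ |p|\ge K-1 .
\end{equation}
With $\xi=(t,z)$, $\zeta=(s,z')$ and $0<\nu\le\eps$, define
\[
\begin{array}{lll}
\rho:=\sqrt{\eps^2+|\xi-\zeta|^2},&\quad P:=Kd(x,y)&\quad\text{under \eqref{assum:A}},\\[1ex]
\rho:=\sqrt{\eps^2+|z-z'|^2}+D(x,y),&\quad P:=(t-s)^2/(2\nu)&\quad\text{under \eqref{assum:B}}.
\end{array}
\]
We consider
\[
\Phi:=u(\xi,x)-v(\zeta,y)-\psi(\rho)-P-E,\qquad E:=\frac\eta{T-t}+\frac\eta{T-s}+\alpha\chi(|x|)+\alpha\chi(|z|).
\]
There is $\alpha_0\in(0,1]$, independent of $\eps$ and $\nu$, such that $\sup\Phi\ge4\delta$ for $0<\alpha\le\alpha_0$. On the other hand, Lemma~\ref{lem:barriers} and \eqref{eq:R} give
\begin{equation}\label{eq:Phi}
\Phi\le3\delta+R\eps+C_\delta(t+s)-|z-z'|-d(x,y)-\kappa\int_\eps^\rho\frac{dr}{\mu(r)}-E .
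\end{equation}
Under \eqref{assum:B}, the term $P$ can also be subtracted from the right-hand side. Hence $\Phi$ has a maximum point $(\bar\xi,\bar x,\bar\zeta,\bar y)$, which lies in a compact set independent of $\nu$. Let $\bar\rho$ be the value of $\rho$ there.

By \eqref{eq:Phi} and the Osgood condition, $\bar\rho\to0$ and $\bar t-\bar s\to0$ as $\eps\to0$, uniformly in $\alpha\le\alpha_0$ and $\nu\le\eps$. Moreover $C_\delta(\bar t+\bar s)\ge\delta-R\eps$. We can thus fix $\eps$ so that $\bar t,\bar s>0$ and $R\mu(\bar\rho)\le\kappa$ for all such $\alpha,\nu$. Then $S:=\psi'(\bar\rho)$ satisfies
\begin{equation}\label{eq:S}
1\le S\le S_\eps,\qquad S\mu(\bar\rho)\le2\kappa .
\end{equation}

By concavity, the point remains a maximum point when $\psi(\rho)$ is replaced by $S\rho$. The penalization is then the sum of a $C^2$ function $\phi(\xi,\zeta)$ and a function of $(x,y)$. At the maximum point, set $(a,q):=D_\xi\phi$, $(b,q'):=-D_\zeta\phi$ and $\theta:=\alpha\chi'(|\bar x|)$. We have
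\[
a-b\ge2\gamma,\qquad|q'|\le S,\qquad|q-q'|\le\alpha,\qquad|q|\le2S,\qquad0\le\theta\le\alpha .
\]
In each case we shall show that either \eqref{eq:altF} holds with $G=F$, or $\bar x$ and $\bar y$ lie in a common branch $J_i$ and
\begin{equation}\label{eq:pair}
a+H_i(\bar\xi,\bar x,q,p+\theta)\le0\le b+H_i(\bar\zeta,\bar y,q',p)\quad\text{for some }p .
\end{equation}

\noindent\textbf{Step 2: conclusion under \eqref{assum:A}.}
Here $-a\le S$. Suppose that $\bar x\ne\bar y$. If $\bar x\ne0$, the subsolution inequality holds with a normal slope $\pm K+\theta$. If $\bar x=0$, Corollary~\ref{cor:one}, applied on the branch $J_i$ of $\bar y$, gives $a+H_i(\bar\xi,0,q,p)\le0$ for some $p\le-K$. Both contradict \eqref{eq:KA}.

So $\bar x=\bar y$. Lemma~\ref{lem:interior} or Proposition~\ref{pro:junction} gives \eqref{eq:pair} or \eqref{eq:altF}. The slopes are bounded by $K$, thanks to \eqref{eq:KA}. The left-hand inequalities bound $H_i(\bar\xi,\bar x,q,p+\theta)$, respectively $\overline F(\bar\xi,q,\bp)$, by $-a\le S$. In the right-hand inequalities we replace $(q',p)$ by $(q,p+\theta)$, respectively $q'$ by $q$. By \eqref{assum:basic}, this costs an error $o_\alpha(1)$ which tends to $0$ with $\alpha$. Then \eqref{assum:A} and \eqref{eq:S} yield
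\[
2\gamma\le a-b\le\omega\big(4S\mu(\bar\rho)\big)+o_\alpha(1)\le\gamma+o_\alpha(1).
\]
This is false for small $\alpha$.

\medskip
\noindent\textbf{Step 3: conclusion under \eqref{assum:B}.}
We claim that \eqref{eq:pair} or \eqref{eq:altF} holds with slopes bounded by $\beta_+S$.

Suppose first that $\bar x$ and $\bar y$ lie in the same open branch. If they are distinct, \eqref{eq:pair} holds with $p=-\beta_-S$ or $p=\beta_+S$. If they are equal, we use $D\le\beta_+d$ and Lemma~\ref{lem:interior}.

Suppose now that they do not lie in the same open branch. If $\bar y\ne0$, then $v$ is tested at $(\bar\zeta,\bar y)$ with the normal slope $-\beta_-S$. If $\bar y=0$, it is tested with this slope on every branch, as in the proof of \eqref{eq:b}. In both cases \eqref{eq:beta} gives
\begin{equation}\label{eq:aB}
-a<-b\le\ell S^m .
\end{equation}
If $\bar x$ belonged to some $J_i^*$, we would have $a+H_i(\bar\xi,\bar x,q,\beta_+S+\theta)\le0$, against \eqref{eq:beta} and \eqref{eq:aB}. Hence $\bar x=0$ and $\theta=0$. Two possibilities remain.
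\begin{itemize}
\item If $\bar y\in J_i^*$, Corollary~\ref{cor:one} gives $\tilde p\le-\beta_-S$ with $a+H_i(\bar\xi,0,q,\tilde p)\le0$. Since $\beta_-S\ge C_0(1+|q|)$, the last line of \eqref{assum:B} allows us to replace $\tilde p$ by $-\beta_-S$. So \eqref{eq:pair} holds with $p=-\beta_-S$.
\item If $\bar y=0$, Proposition~\ref{pro:junction} applies, because $SD\le\beta_+Sd$. The slopes it provides are bounded by $\beta_+S$, by \eqref{eq:beta} and \eqref{eq:aB}.
\end{itemize}
This proves the claim.

All the gradients involved are bounded independently of $\alpha$ and $\nu$. In the left-hand inequality of \eqref{eq:pair} or \eqref{eq:altF}, we replace $q$ by $q'$ and $\theta$ by $0$. This costs $o_\alpha(1)$, uniformly in $\nu$. We then replace $\bar t$ by $\bar s$. For fixed $\alpha$, this costs an error $o_\nu(1)$ which tends to $0$ with $\nu$, by uniform continuity on compact sets. Finally $|\bar z-\bar z'|+d(\bar x,\bar y)\le\bar\rho$. The first two lines of \eqref{assum:B} and \eqref{eq:S} therefore give
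\[
2\gamma\le a-b\le\omega\big((2+\beta_+)S\mu(\bar\rho)\big)+o_\alpha(1)+o_\nu(1)\le\gamma+o_\alpha(1)+o_\nu(1).
\]
Letting $\nu\to0$ and then $\alpha\to0$, we reach a contradiction.
\end{proof}

\section{Optimality of the Osgood condition}\label{s:sharp}

\begin{proof}[Proof of Proposition~\ref{pro:sharp}]
\textbf{Step 1: an example on the line.}
Set
\[
\sigma(y):=\mu(\min(|y|,1)),\qquad c(t,x):=1+\sigma(x-t-2),\qquad\Gamma(y):=\int_0^y\frac{dr}{\sigma(r)} .
\]
As $\mu$ is nondecreasing and subadditive, $|\sigma(y)-\sigma(y')|\le\mu(|y-y'|)$. The structure conditions in (i) and (ii) follow, with $\omega(r)=r$ and $m=1$.

Since $\mu$ is not Osgood, $\Gamma$ is an increasing homeomorphism of $\R$. Its inverse is $C^1$, with $(\Gamma^{-1})'=\sigma\circ\Gamma^{-1}$. Let $V_0(y):=\max(-1,\min(y,0))$. For $t\ge0$ and $x\in\R$, define
\[
U(t,x):=\begin{cases}0&\text{if }x\ge t+2,\\-1&\text{if }x<t+2,\end{cases}\qquad V(t,x):=V_0\big(\Gamma^{-1}(\Gamma(x-t-2)-t)\big).
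\]
Both functions are nondecreasing in $x$ and nonincreasing in $t$. In particular, a test function $\varphi$ touching one of them from either side has $\varphi_x\ge0$.

The function $U$ is upper semi-continuous. It is locally constant off the line $x=t+2$, and it is constant along this line, where $c=1$. So it is a subsolution of $U_t+c|U_x|=0$.

The function $V$ is continuous, and it is constant along the curves $x=t+2+\Gamma^{-1}(t+\text{const})$. These $C^1$ curves have speed $c$ and pass through every point. Every test function for $V$ thus satisfies $\varphi_t+c\varphi_x=0$, and $V$ is a solution of the same equation. However,
\begin{equation}\label{eq:fail}
U(0,x)\le V_0(x-2)=V(0,x),\qquad U(t,t+2)=0>V(t,t+2)\quad\text{for }t>0 .
\end{equation}

\noindent\textbf{Step 2: case (i).}
Restrict $U$ and $V$ to $x\ge0$. Both equal $-1$ for $x\le1$, so they satisfy the boundary condition with $F=-p$. Comparison fails by \eqref{eq:fail}.

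\medskip
\noindent\textbf{Step 3: case (ii).}
Set $u(t,z,x):=U((t-x)^+,z)$ and $v(t,z,x):=V((t-x)^+,z)$. These functions depend on $(t,x)$ only through $t-x$, and they are nondecreasing in $x$. At interior points, their test functions therefore satisfy $\varphi_t+|\varphi_x|=0$.

At $x=0$, a test function touching $u$ from above has $\varphi_x\ge0$ and $\varphi_t+c|\varphi_z|\le0$, so that $\varphi_t+F\le0$. A test function touching $v$ from below has $\varphi_t+F\ge\varphi_t+c|\varphi_z|\ge0$. Thus $u$ is a subsolution and $v$ is a supersolution. Comparison fails again by \eqref{eq:fail}.
\end{proof}

\end{document}
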